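\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\mathop{\rm vol}}

\title{\bf ON GRAPH--DIFFERENT PERMUTATIONS AND THE CHEBYSHEV DISTANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(n,d)$ be the largest number of permutations of $[n]$ any two of which
have, in some position, entries at least $d$ apart. K\"orner, Simonyi and
Sinaimeri proved that $P(n,2)=n!/2^{\lfloor n/2\rfloor}$. We determine
$P(n,d)$ for all $n$ and $d$ up to a factor $\exp(9n/d^{2/3})$. This gives the
asymptotics of $P(n,d)^{1/n}$ whenever $d\to\infty$, and in particular the
optimal rate of permutation codes in the Chebyshev metric at every relative
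distance. We also prove the exact formula $P(2d,d)=\binom{2d}{d}$, and extend
the formula for $P(n,2)$ from the complement of a path to the complement of any
forest.
\end{abstract}

\section{Introduction}

Our starting point is a theorem of K\"orner, Simonyi and Sinaimeri \cite{KSS}.
Suppose that any two members of a family of permutations of
$[n]:=\{1,\dots,n\}$ have, in some position, entries that differ by at least
$2$. Then the largest possible size of the family is exactly
$n!/2^{\lfloor n/2\rfloor}$. This result grew out of a puzzle of K\"orner and
Malvenuto \cite{KM}, who ask for a difference of exactly $1$ and conjecture
that the answer is then $\binom{n}{\lfloor n/2\rfloor}$. Here we study what
happens when the threshold $2$ is replaced by an arbitrary $d$.

We use the notation of \cite{KSS}. If $G$ is a graph on $\N$, then the
permutations $\sigma,\tau$ of $[n]$ are {\em $G$--different} if $\sigma(x)$ and
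$\tau(x)$ are adjacent for some position $x$. The maximum number of pairwise
$G$--different permutations of $[n]$ is $T_G(n)$. When $G$ joins the numbers
whose difference lies in $D\subseteq\N$, we write $T(n,D)$ instead. With
$\overline D:=\N\setminus D$, the quantity we are after is
$$P(n,d):=T(n,\overline{\{1,\dots,d-1\}}).$$
It is the maximum size of a set of permutations whose pairwise {\em Chebyshev
distances} $\max_x|\sigma(x)-\tau(x)|$ are at least $d$. We call such a set an
{\em $(n,d)$--code}. Throughout, $1\le d\le n$, we write
$$n=kd+r,\qquad 0\le r<d,$$
and $\log$ denotes the binary logarithm.

These codes correct errors of limited magnitude in flash memories. Their
systematic study was begun by Kl{\o}ve, Lin, Tsai and Tzeng \cite{KLTT} and by
Tamo and Schwartz \cite{TS}. The formula for $P(n,2)$ was proved again in this
setting in \cite{BHMS}. Distinct codewords remain distinct when every entry $i$
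is replaced by $\lceil i/d\rceil$, and this gives the upper bound of \cite{TS},
\begin{equation}\label{eq:anti}
P(n,d)\le\frac{n!}{(d!)^k\,r!}.
\end{equation}
The basic lower bounds are due to \cite{KLTT,TS}. One of them is
$(k!)^{d-r}((k+1)!)^r$, obtained by permuting each residue class modulo $d$
separately. The other is the Gilbert--Varshamov bound $n!/V(n,d)$, where
$V(n,d)$ counts the permutations that move no element by $d$ or more.
Schwartz and Vontobel \cite{SV} sharpened the estimates of $V(n,d)$, and
Yehezkeally and Schwartz \cite{YS} found better codes, of size up to
$k!\,((k+1)!/2)^{d-1}$ for $n=kd$. Recursive constructions and numerical bounds
can be found in \cite{BHMS,HK}.

These results leave a wide gap. For large fixed $d$, write a bound in the form
$n!/(cd)^n$. Then (\ref{eq:anti}) has $c\approx1/e$. The residue classes give
$c=1$, and the Gilbert--Varshamov bound gives $c\approx2/e$. For even $d$,
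applying the theorem of \cite{KSS} inside each residue class modulo $d/2$ gives
$c=1/\sqrt2$, the best value known to us. When $d$ is proportional to $n$, the
bounds in the papers above are again exponentially far apart.

We show that $c=1/e$ is asymptotically correct. This follows from
Theorem~\ref{thm:main}, which determines $P(n,d)$ up to a factor
$\exp(9n/d^{2/3})$ for all $n$ and $d$. The same theorem gives the exact
exponential rate when $d$ is proportional to $n$. In Theorem~\ref{thm:half} we
prove that (\ref{eq:anti}) is attained for $n=2d$, and in
Theorem~\ref{thm:forest} we extend the formula of \cite{KSS} to all complements
of forests. We do not obtain an exact formula for all $n$ and $d$. For a fixed
$d\ge3$ our bounds still differ by an exponential factor, whose base tends to
$1$ as $d$ grows.

\section{Superexponential growth}

For $i\in[n]$ let $\lambda_i$ be the number of elements of $[n]$ congruent to
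$i$ modulo $d$. The growth of $P(n,d)$ is governed by the product
$$M(n,d):=\prod_{i=1}^n\lambda_i=k^{k(d-r)}(k+1)^{(k+1)r},$$
which equals $(n/d)^n$ when $d$ divides $n$.

\begin{thm}\label{thm:main}
For every $n\ge d\ge1$,
$$M(n,d)\,e^{-9n/d^{2/3}}\le P(n,d)\le M(n,d).$$
\end{thm}

We need two lemmas. The first contains the construction. Put
$$Q:=\{u\in[0,\infty)^n\;|\;u_i+\dots+u_{i+d-1}\le1
\ \mbox{ for }\ 1\le i\le n-d+1\}.$$
The correspondence between this polytope and cyclic orders is due to Ayyer,
Josuat-Verg\`es and Ramassamy \cite{AJR}, and cyclic orders of triples are
implicit in the construction of \cite{KSS}. Our observation is that the cyclic
orders counted by $Q$ form a code.

\begin{lem}\label{lem:cyc}
$P(n,d)\ge n!\,\vol(Q)$.
\end{lem}

\proof
Place $0,1,\dots,n$ in this order around a circle. For a permutation $\sigma$
put $x_0:=0$ and $x_i:=\sigma^{-1}(i)$. Let $C$ consist of the permutations
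with the following property: for every $i\in[n]$, walking around the circle
from $x_{i-1}$ in the positive direction, we meet $x_i$ before any $x_j$ with
$i<j<i+d$, $j\le n$.

Let $\sigma,\tau\in C$ be distinct, with associated sequences $(x_i)$ and
$(y_i)$. Take the least $i$ with $x_i\ne y_i$. By symmetry we may assume that
the walk from $x_{i-1}=y_{i-1}$ meets $x_i$ before $y_i$. Since the earlier
terms agree, $x_i=y_j$ for some $j>i$, and $\tau\in C$ forces $j\ge i+d$. In
position $x_i$ the two permutations have the entries $i$ and $j$. Hence $C$ is
an $(n,d)$--code.

To count $C$, let $X_1,\dots,X_n$ be independent and uniform in $[0,1)$, and
let $X_0:=0$. If $x_i$ is the rank of $X_i$ among $X_1,\dots,X_n$, then the
corresponding $\sigma$ is uniformly distributed. Moreover, $(x_0,\dots,x_n)$
has the same cyclic order as $(X_0,\dots,X_n)$ on the circle $\R/{\mathbb Z}$.
The fractional parts $u_i$ of $X_i-X_{i-1}$ are independent and uniform in
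$[0,1)$. Suppose that $u$ is an interior point of $Q$. Then for
$i\le j<i+d$, $j\le n$, the positive arc from $X_{i-1}$ to $X_j$ has length
$u_i+\dots+u_j$. This is smallest for $j=i$, so $\sigma\in C$. Therefore
$|C|/n!\ge\vol(Q)$.
\hfill$\Box$

\medskip
The second lemma is a small deviation estimate of a standard kind. We include a
proof in order to have an explicit constant.

\begin{lem}\label{lem:walk}
Let $\xi_1,\dots,\xi_n$ be independent exponential random variables with mean
$1$, and let $W\ge1$. With probability at least $e^{-6n/W^2}$, every interval
$J\subseteq[n]$ satisfies
$$\Big|\sum_{i\in J}(\xi_i-1)\Big|\le W.$$
\end{lem}

\proof
Put
$$b:=\frac{\pi}{W+1},\qquad a:=1-b\cot b,\qquad \rho:=e^{-a}\,\frac{\sin b}{b},$$
so that $0<b\le\pi/2$, and consider the functions
$$\psi(y):=e^{ay}\sin(by),\qquad
\Psi(y):=\frac{\sin b}{b}\,e^{(a-1)y}\sin(b(y+1)).$$
Differentiation gives $\Psi'(y)=-e^{-y}\psi(y)$. We also have $\Psi(W)=0$,
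while $\psi\ge0$ on $[0,W]$ and $\psi\le0$ on $[-1,0]$.

For $s\in[0,W]$ the variable $Y:=s+\xi_1-1$ has density $e^{s-1-y}$ on
$y\ge s-1$. Hence
\begin{align*}
{\bf E}\big[\psi(Y)\,{\bf 1}_{Y\in[0,W]}\big]
&=e^{s-1}\int_{\max\{0,s-1\}}^{W}e^{-y}\psi(y)\,dy\\
&\ge e^{s-1}\int_{s-1}^{W}e^{-y}\psi(y)\,dy
=e^{s-1}\Psi(s-1)=\rho\,\psi(s).
\end{align*}
Let $Y_t:=s+\sum_{i\le t}(\xi_i-1)$. Applying this inequality $n$ times, we get
$${\bf E}\big[\psi(Y_n)\,{\bf 1}_{Y_0,\dots,Y_n\in[0,W]}\big]\ge\rho^n\psi(s).$$
Choose $s$ to be a point where $\psi$ attains its maximum on $[0,W]$. It
follows that all the $Y_t$ lie in $[0,W]$ with probability at least $\rho^n$,
and then every interval $J$ satisfies the required inequality.

Finally, $-\ln\rho=(1-b\cot b)+\ln(b/\sin b)$ is a power series in $b^2$ with
non--negative coefficients and no constant term. Its value at $b=\pi/2$ is
$1+\ln(\pi/2)<3/2$. Thus
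$$-\ln\rho\le\frac32\Big(\frac{2b}{\pi}\Big)^2=\frac{6}{(W+1)^2}\le\frac6{W^2}.$$
\hfill$\Box$

\medskip
{\noindent\bf Proof of Theorem~\ref{thm:main}.}
Cut $[n]$ into the consecutive intervals $A_0,B_1,A_1,\dots,B_k,A_k$, where
\begin{equation}\label{eq:blocks}
A_j:=\{jd+1,\dots,jd+r\},\qquad B_j:=\{(j-1)d+r+1,\dots,jd\}.
\end{equation}
The $A_j$ are empty if $r=0$. We have $\lambda_i=k+1$ on the $A_j$ and
$\lambda_i=k$ on the $B_j$.

We begin with the upper bound, which is a weighted form of the coloring bounds
in \cite{KMS,KSS}. Choose a random interval $I$ of $d$ consecutive numbers as
follows. For $1\le j\le k$, take $A_{j-1}\cup B_j$ with probability
$\frac{k+1-j}{k(k+1)}$, and take $B_j\cup A_j$ with probability
$\frac{j}{k(k+1)}$. These probabilities add up to $1$. An element of $B_j$ is
covered with probability $\frac1k$, and an element of $A_j$ with probability
$\frac{j+(k-j)}{k(k+1)}=\frac1{k+1}$. So $\Pr(i\in I)=1/\lambda_i$ for every
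$i$.

Let $I_1,\dots,I_n$ be independent copies of $I$. For any permutation $\sigma$,
the event that $\sigma(x)\in I_x$ for all $x$ has probability $1/M(n,d)$. For
the members of an $(n,d)$--code these events are pairwise disjoint. Hence
$P(n,d)\le M(n,d)$.

For the lower bound we show that every $W\ge1$ satisfies
\begin{equation}\label{eq:W}
P(n,d)\ge M(n,d)\exp\Big(-(k+3)W-\frac{6n}{W^2}\Big).
\end{equation}
Let $\mathcal E$ be the event in Lemma~\ref{lem:walk}, and put
$$N:=n+(k+2)W,\qquad u_i:=\lambda_i\xi_i/N.$$
Consider a set $J\subseteq[n]$ of $d$ consecutive numbers. It meets each
residue class once, so $\sum_{i\in J}\lambda_i=n$. Its intersection $J'$ with
$A_0\cup\dots\cup A_k$ is a union of at most two intervals. On $\mathcal E$ we
therefore have
$$\sum_{i\in J}\lambda_i\xi_i
=n+k\sum_{i\in J}(\xi_i-1)+\sum_{i\in J'}(\xi_i-1)\le N.$$
Thus $u\in Q$ whenever $\mathcal E$ holds.

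On $\mathcal E$ we also have $\sum_{i=1}^n\xi_i\ge n-W$. At the corresponding
points the density of $u$ is
$$\frac{N^n}{M(n,d)}\,e^{-\sum_i\xi_i}\le\frac{N^n}{M(n,d)}\,e^{W-n}
\le\frac{(n/e)^n\,e^{(k+3)W}}{M(n,d)}\le\frac{n!\,e^{(k+3)W}}{M(n,d)}.$$
Integrating over these points, we obtain
$$e^{-6n/W^2}\le\Pr({\mathcal E})\le\frac{n!\,\vol(Q)\,e^{(k+3)W}}{M(n,d)},$$
and (\ref{eq:W}) follows from Lemma~\ref{lem:cyc}.

Now take $W=(3d)^{1/3}$. Since $k+3\le4n/d$ and
$4\cdot3^{1/3}+6\cdot3^{-2/3}<9$, the theorem is proved.
\hfill$\Box$

\medskip
For fixed $d$ the theorem takes the following form.

\begin{cor}\label{cor:fixed}
For every $d$,
$$\frac de\le(d!)^{1/d}\le
\liminf_{n\to\infty}\Big(\frac{n!}{P(n,d)}\Big)^{1/n}\le
\limsup_{n\to\infty}\Big(\frac{n!}{P(n,d)}\Big)^{1/n}\le
\frac de\,\exp\Big(\frac{7}{2d^{2/3}}\Big).$$
\end{cor}

\proof
The lower estimate comes from (\ref{eq:anti}). We have $M(n,d)\ge k^n$,
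$k/n\to1/d$ and $(n!)^{1/n}/n\to1/e$. So (\ref{eq:W}) bounds the upper limit by
$\frac de\exp(W/d+6/W^2)$. Choose $W=(12d)^{1/3}$.
\hfill$\Box$

\medskip
By \cite{KSS}, for $d=2$ the limit equals $(d!)^{1/d}$. We have not been able
to decide whether the same holds for any $d\ge3$.

\section{Exponential growth}

When $d$ is proportional to $n$, the growth of $P(n,d)$ is exponential. Let $R$
be the continuous function on $(0,1]$ that takes the value $\log k$ at $1/k$
and is linear between consecutive points of this form. Explicitly, for
$\frac1{k+1}\le\delta\le\frac1k$,
$$R(\delta)=k\big((k+1)\delta-1\big)\log k+(k+1)(1-k\delta)\log(k+1).$$

\begin{cor}\label{cor:rate}
If $n\to\infty$ and $d/n\to\delta\in(0,1]$, then
$$\frac1n\log P(n,d)\to R(\delta).$$
\end{cor}

\proof
Substituting $r=n-kd$ gives $\frac1n\log M(n,d)=R(d/n)$. Apply
Theorem~\ref{thm:main} and the continuity of $R$.
\hfill$\Box$

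\medskip
For $\delta\ge1/2$ the underlying graph is bipartite, and the value
$R(\delta)=2-2\delta$ can also be extracted from a result of Golowich, Kim and
Zhou \cite{GKZ} on disjoint unions of complete bipartite graphs.

If $n/d$ stays bounded, a second construction reduces the error in
Theorem~\ref{thm:main} to a polynomial factor.

\begin{prop}\label{prop:poly}
$P(n,d)\ge M(n,d)\,(n+1)^{-k(k+2)}$.
\end{prop}

\proof
Let $J_1,\dots,J_\ell\subseteq[n]$ be intervals of size $s\le d$ with
$J_{j+1}=J_j+d$. Consider the orderings of their union in which each $J_j$
appears in increasing order and every prefix contains at least as many elements
of $J_{j+1}$ as of $J_j$, for all $j<\ell$.

Take two such orderings. Suppose that their longest common prefix contains
$p_j$ elements of $J_j$, so that $p_1\le\dots\le p_\ell$. In the next position
they have the entries $\min J_j+p_j$ and $\min J_{j'}+p_{j'}$ for some $j<j'$,
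and these differ by at least $d$.

The orderings correspond to the standard Young tableaux of an $\ell\times s$
rectangle. By the hook length formula their number is
$$\frac{(\ell s)!}{(s!)^\ell}\prod_{i=0}^{\ell-1}\binom{s+i}{i}^{-1}
\ge\frac{\ell^{\ell s}}{(n+1)^{\ell-1}}\cdot(n+1)^{-\binom{\ell}{2}}.$$
Here we used $\binom{s+i}{i}\le(s+1)^i$, and the fact that $(\ell s)!/(s!)^\ell$
is the largest of at most $(n+1)^{\ell-1}$ multinomial coefficients with sum
$\ell^{\ell s}$.

Apply this to $A_0,\dots,A_k$ and to $B_1,\dots,B_k$ from (\ref{eq:blocks}),
and concatenate the two kinds of orderings in all possible ways. The result is
an $(n,d)$--code of size at least $M(n,d)(n+1)^{-(k^2+2k-1)}$.
\hfill$\Box$

\medskip
For $n=2d$ this construction uses only the Dyck paths and gives the $d$-th
Catalan number. In fact all lattice paths with $d$ steps up and $d$ steps down
can be used.

\begin{thm}\label{thm:half}
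For every $d\in\N$,
$$P(2d,d)=\binom{2d}{d}.$$
\end{thm}

We shall rank the steps of a path by their height. This ordering is familiar
from the lexical matchings of Kierstead and Trotter \cite{KT} and from sweep
maps \cite{ALW}.

\medskip
\proof
The upper bound is (\ref{eq:anti}). For the lower bound we assign a permutation
to each of the $\binom{2d}{d}$ sequences $w\in\{-1,+1\}^{2d}$ with sum $0$.
Call $y\in[2d]$ an {\em up step} if $w_y=+1$ and a {\em down step} otherwise.
Put
$$h(t):=w_1+\dots+w_t\quad(0\le t\le 2d),\qquad m(y):=\max\{h(y-1),h(y)\},$$
and for $x\in[2d]$ let
$$U_w(x):=\{y<x\;|\;m(y)>h(x-1)\}\cup\{y>x\;|\;m(y)>h(x)\}.$$
We define
\begin{equation}\label{eq:sweep}
\sigma_w(x):=
\begin{cases}
1+\lfloor|U_w(x)|/2\rfloor&\mbox{if }w_x=-1,\\
d+1+\lfloor|U_w(x)|/2\rfloor&\mbox{if }w_x=+1.
\end{cases}
\end{equation}

We first check that $\sigma_w$ is a permutation. List the up steps by
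decreasing $m$, breaking ties from left to right. Separately, list the down
steps by decreasing $m$, breaking ties from right to left. If $x$ is an up
step, then $h(x-1)=m(x)-1$ and $h(x)=m(x)$. If it is a down step, these two
values are exchanged. In both cases the elements of $U_w(x)$ of the same kind
as $x$ are exactly the steps that precede $x$ in its list.

Write $z^+:=\max\{z,0\}$. For an integer $c$, the difference
$(h(y)-c)^+-(h(y-1)-c)^+$ equals $w_y$ if $m(y)>c$, and equals $0$ otherwise.
Sum this over $y<x$ with $c=h(x-1)$, and over $y>x$ with $c=h(x)$. Both sums
telescope, and $h(0)=h(2d)=0$ gives
$$\sum_{y\in U_w(x)}w_y=(-h(x))^+-(-h(x-1))^+\in\{0,-w_x\}.$$
So in $U_w(x)$ the steps of the same kind as $x$ are either as numerous as the
others or fewer by one. Their number is therefore $\lfloor|U_w(x)|/2\rfloor$.
This shows that $\sigma_w$ gives the down steps the values $1,\dots,d$ and the
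up steps the values $d+1,\dots,2d$, in the order of the two lists.

It remains to estimate the distances. Let $w\ne w'$, with height functions $h$
and $h'$, and put $g:=h-h'$. The values of $g$ are even, and $g(0)=g(2d)=0$.
Exchanging $w$ and $w'$ if necessary, we may assume that the minimum of $g$ is
negative. Let $x-1$ be the {\em last} point where this minimum is attained.
Then $x\in[2d]$ and $g(x)=g(x-1)+2$, so $w_x=+1$ and $w'_x=-1$. By the choice
of $x$ we have $g(t)\ge g(x-1)$ for $t\le x-1$, and
$g(t)\ge g(x-1)+2=g(x)$ for $t\ge x$. In other words,
\begin{align*}
h(t)-h(x-1)&\ge h'(t)-h'(x-1)&&\mbox{for }t\le x-1,\\
h(t)-h(x)&\ge h'(t)-h'(x)&&\mbox{for }t\ge x.
\end{align*}
Apply the first inequality at both ends of each step $y<x$, and the second at
both ends of each step $y>x$. This gives $U_{w'}(x)\subseteq U_w(x)$. By
(\ref{eq:sweep}), we conclude that $\sigma_w(x)-\sigma_{w'}(x)\ge d$.
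\hfill$\Box$

\begin{rem}
{\rm The graph joining the elements of $[2d]$ at distance at least $d$ contains
the Hamilton path $d+1,1,d+2,2,\dots,2d,d$. Thus Theorem~\ref{thm:half} would
follow from the conjecture of K\"orner and Malvenuto, and it confirms this
consequence of the conjecture.}
\end{rem}

\begin{cor}\label{cor:large}
If $n/2\le d<n$ and $s:=n-d$, then
$$\binom{2s}{s}\le P(n,d)\le4^s.$$
\end{cor}

\proof
Here $M(n,d)=4^s$, which gives the upper bound. For the lower bound take a
$(2s,s)$--code of size $\binom{2s}{s}$. Add $d-s$ to all entries larger than
$s$, and append the unused numbers $s+1,\dots,d$ in increasing order. If two
elements of $[2s]$ differ by at least $s$, then exactly one of them is larger
than $s$. After the change they differ by at least $d$.
\hfill$\Box$

\medskip
Together with \cite{KSS}, Theorem~\ref{thm:half} shows that
$$P(kd,d)=\frac{(kd)!}{(d!)^k}$$
whenever $d\le2$ or $k\le2$. Does this hold for all $k$ and $d$? We can neither
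prove nor refute it. The first case we cannot settle is whether $P(9,3)=1680$.

\section{Complements of forests}

The formula for $P(n,2)$ concerns the complement of a path, and its exponent
$\lfloor n/2\rfloor$ is the matching number of that path. In this form it holds
for every forest.

\begin{thm}\label{thm:forest}
Suppose that the complement of the graph induced by $G$ on $[n]$ is a forest
$F$ with matching number $\nu$. Then
$$T_G(n)=\frac{n!}{2^\nu}.$$
\end{thm}

\proof
Two distinct permutations $\sigma,\tau$ fail to be $G$--different exactly when
$\tau\sigma^{-1}$ sends each vertex to itself or to a neighbor in $F$. Since
$F$ has no cycles, this means that $\tau$ arises from $\sigma$ by exchanging
the two ends of every edge of some non--empty matching of $F$.

The upper bound is obtained as in \cite{KSS}. The transpositions along a
maximum matching generate a group $H$ of order $2^\nu$, and no coset $H\sigma$
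contains two $G$--different permutations.

For the lower bound, K\H{o}nig's theorem provides $\nu$ vertices that cover all
edges of $F$. Assign each edge to one of its ends in this cover. This
partitions the edges into at most $\nu$ stars. For each star, record the parity
of the number of inversions in the subsequence of $\sigma$ formed by the
vertices of the star. Color $\sigma$ by the list of these parities. There are
at most $2^\nu$ colors, so it is enough to show that the color changes when we
exchange the ends of the edges of a non--empty matching $L$.

Call a star {\em active} if it contains an edge of $L$. An active star contains
exactly one such edge. We claim that in some active star no further vertex is
covered by $L$. The subsequence belonging to this star then undergoes a single
transposition, so its parity changes.

Suppose that the claim is false, and start from any active star $S_1$. Given
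$S_t$, choose a vertex $v_t$ of $S_t$ that is covered by $L$ but does not lie
on the $L$--edge of $S_t$. Let $S_{t+1}$ be the star that contains the
$L$--edge at $v_t$. Then $S_{t+1}\ne S_t$. Also $v_{t+1}\ne v_t$, since $v_t$
lies on the $L$--edge of $S_{t+1}$ and $v_{t+1}$ does not. Join $v_t$ to
$v_{t+1}$ by the path inside $S_{t+1}$. Consecutive paths belong to different
stars and so have no common edge. Together they form an infinite walk that
never traverses an edge and immediately returns along it. This is impossible in
a finite forest.
\hfill$\Box$

\medskip
Taking for $F$ a path, or a disjoint union of paths, we recover Theorem~1 and
Corollary~1 of \cite{KSS}.

\section{Graph pairs}

The {\em split strength} of a set $D$ is defined in \cite{KSS} as
$$\phi(D,\overline D):=\limsup_{n\to\infty}\frac1n
\log\frac{T(n,D)\,T(n,\overline D)}{n!},$$
and it is asked there whether it is always finite and non--negative.
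Lemma~\ref{lem:cyc} yields non--negativity for all initial segments of $\N$. It
also shows that our code never falls below the Gilbert--Varshamov bound, even
for the small values of $d$ where the explicit estimate in
Theorem~\ref{thm:main} is weak.

We use two known results, combined as in the work of Bollob\'as, Brightwell and
Sidorenko \cite{BBS}. Stanley \cite{St} proved that the convex hull of the
characteristic vectors of the antichains of a partial order on $[n]$ has volume
$\Lambda/n!$, where $\Lambda$ is the number of linear extensions. Saint-Raymond
\cite{SR} proved that if $K\subseteq[0,\infty)^n$ is a convex body that is
closed under decreasing coordinates within $[0,\infty)^n$, and
$$K^*:=\{u\in[0,\infty)^n\;|\;\langle u,v\rangle\le1\ \mbox{ for all }v\in K\},$$
then $\vol(K)\vol(K^*)\ge1/n!$.

\begin{prop}\label{prop:split}
Let $n\ge d\ge2$ and $D=\{1,\dots,d-1\}$. Then
$$n!\,\vol(Q)\ge\frac{n!}{V(n,d)}\qquad\mbox{and}\qquad
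T(n,D)\,T(n,\overline D)\ge n!\,.$$
In particular, $\phi(D,\overline D)\ge0$.
\end{prop}

\proof
Order $[n]$ by putting $i\prec j$ if $j-i\ge d$, and let $\Lambda$ be the
number of linear extensions. The antichains are the subsets of the intervals of
$d$ consecutive numbers. If $K$ is the convex hull of their characteristic
vectors, then $K^*=Q$. The two quoted results and Lemma~\ref{lem:cyc} give
$$T(n,\overline D)\ge n!\,\vol(Q)\ge\frac{n!}{\Lambda}.$$
In a linear extension, $i$ comes after all $j\le i-d$ and before all
$j\ge i+d$. Its position thus differs from $i$ by less than $d$, whence
$\Lambda\le V(n,d)$. In the first position where two linear extensions differ,
their entries are distinct and incomparable, so their difference lies in $D$.
Hence $\Lambda\le T(n,D)$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ALW}
D. Armstrong, N. A. Loehr, G. S. Warrington, Sweep maps: a continuous family of
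sorting algorithms, {\em Adv. Math.} {\bf 284} (2015), 159--185.

\bibitem{AJR}
A. Ayyer, M. Josuat-Verg\`es, S. Ramassamy, Extensions of partial cyclic orders
and consecutive coordinate polytopes, arXiv:1803.10351.

\bibitem{BHMS}
S. Bereg, M. Haghpanah, B. Malouf, I. H. Sudborough, Improved bounds for
permutation arrays under Chebyshev distance, {\em Des. Codes Cryptogr.} (2024);
arXiv:2302.12855.

\bibitem{BBS}
B. Bollob\'as, G. Brightwell, A. Sidorenko, Geometrical techniques for
estimating numbers of linear extensions, {\em European J. Combin.} {\bf 20}
(1999), 329--335.

\bibitem{GKZ}
L. Golowich, C. Kim, R. Zhou, Maximum size of a family of pairwise
graph-different permutations, arXiv:1702.08579.

\bibitem{HK}
T. Hirobe, K. Kasai, Recursively extended permutation codes under Chebyshev
distance, arXiv:2412.04148.

\bibitem{KT}
H. A. Kierstead, W. T. Trotter, Explicit matchings in the middle levels of the
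Boolean lattice, {\em Order} {\bf 5} (1988), 163--171.

\bibitem{KLTT}
T. Kl{\o}ve, T.-T. Lin, S.-C. Tsai, W.-G. Tzeng, Permutation arrays under the
Chebyshev distance, {\em IEEE Trans. Inform. Theory} {\bf 56} (2010),
2611--2617.

\bibitem{KM}
J. K\"orner, C. Malvenuto, Pairwise colliding permutations and the capacity of
infinite graphs, {\em SIAM J. Discrete Math.} {\bf 20} (2006), 203--212.

\bibitem{KMS}
J. K\"orner, C. Malvenuto, G. Simonyi, Graph-different permutations,
{\em SIAM J. Discrete Math.} {\bf 22} (2008), 489--499.

\bibitem{KSS}
J. K\"orner, G. Simonyi, B. Sinaimeri, On types of growth for graph-different
permutations, {\em J. Combin. Theory Ser. A} {\bf 116} (2009), 713--723.

\bibitem{SR}
J. Saint-Raymond, Sur le volume des corps convexes sym\'etriques,
{\em S\'eminaire d'Initiation \`a l'Analyse} 1980/81, Publ. Math. Univ. Pierre
et Marie Curie {\bf 46}, Paris, 1981.

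\bibitem{SV}
M. Schwartz, P. O. Vontobel, Improved lower bounds on the size of balls over
permutations with the infinity metric, {\em IEEE Trans. Inform. Theory}
{\bf 63} (2017); arXiv:1609.05277.

\bibitem{St}
R. P. Stanley, Two poset polytopes, {\em Discrete Comput. Geom.} {\bf 1}
(1986), 9--23.

\bibitem{TS}
I. Tamo, M. Schwartz, Correcting limited-magnitude errors in the
rank-modulation scheme, {\em IEEE Trans. Inform. Theory} {\bf 56} (2010),
2551--2560.

\bibitem{YS}
Y. Yehezkeally, M. Schwartz, Limited-magnitude error-correcting Gray codes for
rank modulation, {\em IEEE Trans. Inform. Theory} {\bf 63} (2017);
arXiv:1601.05218.

\end{thebibliography}

\end{document}
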